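\documentclass[oribibl,orivec]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{tikz}
\usepackage{hyperref}

\let\doendproof\endproof
\renewcommand\endproof{\hfill$\qed$\doendproof}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pack}{\mathscr{T}}

\begin{document}

\title{Packing the Plane with a Translated Polyomino\\is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Packing with a Translated Polyomino}
\institute{}

\maketitle

\begin{abstract}
We prove that for every rational $\delta$ with $0<\delta<1$, no algorithm decides whether translations of a single polyomino can pack the plane with density at least $\delta$, even if every row and column of the polyomino is an interval.
For $\delta=1$ the same problem is solvable in linear time.
We also construct a polyomino none of whose densest packings by translations is periodic.
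\end{abstract}

\section{Introduction}

A \emph{packing} is an arrangement of non-overlapping copies of a shape, and its \emph{density} is the fraction of the plane that the copies cover.
A packing that leaves nothing uncovered is a \emph{tiling}.
Unless stated otherwise, all copies in this paper are translations.

Berger~\cite{Berger} and Golomb~\cite{Golomb} showed that tiling with a finite set of polyominoes is undecidable.
Ollinger~\cite{Ollinger} needed only 11 polyominoes, and a sequence of improvements led to the 5 of Kim~\cite{Kim} and the 4 of Stade~\cite{Stade}.
For polyominoes whose rows and columns are intervals, Yang and Zhang~\cite{YangZhang} use 7.
In three dimensions, Demaine and Langerman~\cite{DemaineLangerman} recently reached a single polycube.

In the plane, the known results on translations of a single shape point the other way.
Wijshoff and van Leeuwen~\cite{Wijshoff} and Beauquier and Nivat~\cite{Beauquier} proved that a polyomino that tiles can do so along a lattice, and Winslow~\cite{Winslow} gave an algorithm that tests this in linear time.
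Bhattacharya~\cite{Bhattacharya} proved that periodicity and decidability survive even if the tile is disconnected.

A shape that fails to tile still has a best possible density.
Rogers~\cite{Rogers} proved that for a convex shape this density is again achieved by a lattice.
Bezdek and Kert\'esz~\cite{Bezdek} found a non-convex shape for which it is not.
Examples in which all optimal arrangements are non-periodic have been found in other settings: by Schmitt~\cite{Schmitt} for packings with congruent copies, and by Walzer, Axenovich, and Ueckerdt~\cite{Walzer} for sparsest maximal packings with a set of polyominoes.
To our knowledge, it was not known whether the densest packing by translations of one simple polygon can always be taken periodic, or whether its density can be determined exactly.

We show that both answers are negative, and that the tractability of one translated polyomino ends as soon as any fraction of the plane may stay uncovered.
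Deciding whether a polyomino reaches density $\delta$ takes linear time for $\delta=1$ and is undecidable for every rational $\delta\in(0,1)$ (Theorem~\ref{thm:dichotomy}).
Moreover, every such $\delta$ is the optimal density of a polyomino that has no optimal periodic packing (Corollary~\ref{cor:aperiodic}).
These results allow arbitrary real translations, and they hold for polyominoes bounded by two monotone staircases.
They do not settle exact tiling with two or three translated polyominoes, which remains open.

The main obstacle is connectivity.
Copies of a disconnected set can interleave and constrain each other at any distance.
Copies of a polyomino cannot, and the short cycles they form tend to generate periodic packings: a triangle of neighbors generates a lattice, and a quadrilateral generates a periodic pattern together with its image under a half-turn.
Such half-turns cannot be forbidden, because negating all translation vectors of a packing gives another packing.
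Our polyomino is packed most densely when its copies form \emph{hexagons}.
Three hexagons meet at each copy, and this odd number prevents a hexagon from alternating with its half-turn.

Two ingredients have precedents in undecidability proofs with several tiles.
Stade~\cite{Stade} stores information in the offsets between rows of long blocks, and bumps that fit only selected dents are used in~\cite{Golomb,Ollinger,Kim}.

\section{Definitions}
\label{sec:definitions}

\subsection{Polyominoes}

The \emph{cell} $(x,y)\in\Z^2$ is the square $[x,x+1]\times[y,y+1]$.
A \emph{polyomino} $P$ is a finite union of cells bounded by a simple closed curve, and $|P|$ is its area.
If every column of $P$ is an interval, we write $b(x)\le y<t(x)$ for the cells in column $x$.
If also $b$ and $t$ are non-decreasing, then $P$ is a \emph{staircase polyomino} (also called a parallelogram polyomino).
The rows of a staircase polyomino are intervals as well.

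\subsection{Packings}

A \emph{packing} of $P$ is a set $\Pack\subset\R^2$ such that the \emph{copies} $P+X$, $X\in\Pack$, have disjoint interiors.
We identify a copy with its vector $X$.
The packing is \emph{integer} if $\Pack\subset\Z^2$, and \emph{periodic} if it is invariant under two linearly independent translations.

Let $Q_r=[-r/2,r/2)^2$.
The \emph{density} of $\Pack$ is $\limsup_{r\to\infty}|P|\cdot|\Pack\cap Q_r|/r^2$.
The supremum of the densities of all packings of $P$ is written $\Delta(P)$, and a packing of this density is \emph{densest}.

\subsection{Wang tiles}

A \emph{Wang tile} is a unit square with colored sides.
A \emph{tiling} by a finite non-empty set $W$ of Wang tiles assigns a tile to each point of $\Z^2$ so that adjacent sides have equal colors.
By compactness, $W$ has a tiling if and only if it tiles every finite square.
A decision problem is \emph{co-r.e.} if its negative instances are recursively enumerable.

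\begin{lemma}[Berger~\cite{Berger}; Gurevich and Koryakov~\cite{Gurevich}]
\label{lem:wang}
Deciding whether a set of Wang tiles has a tiling is co-r.e.-complete.
Some set has a tiling but no periodic tiling.
It is undecidable whether a set has a periodic tiling.
\end{lemma}

\section{Integer and Periodic Packings}
\label{sec:integer}

We first check that nothing is lost by studying only integer packings.

\begin{lemma}
\label{lem:integer}
Let $P$ be a polyomino.
\begin{enumerate}
\item $\Delta(P)$ is the supremum of the densities of periodic integer packings.
\item Given $P$ and a rational $\delta$, the condition $\Delta(P)\ge\delta$ is co-r.e.
\item $\Delta(P)=1$ if and only if integer translations of $P$ tile the plane.
\end{enumerate}
\end{lemma}

\begin{proof}
Two unit squares have disjoint interiors if and only if their positions differ by at least 1 in some coordinate.
Rounding all coordinates down preserves this.
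So every packing can be rounded to an integer packing of the same density.

Let $D$ be the larger of the width and height of $P$, and let $\nu(r)$ be the largest number of disjoint integer copies inside an $r\times r$ square.
Repeating a best square periodically, and cutting an arbitrary integer packing into squares of side $r$, gives
\[
\frac{|P|\,\nu(r+D)}{(r+D)^2}\ \le\ \Delta(P)\ \le\ \frac{|P|\,\nu(r+D)}{r^2}.
\]
The two bounds are computable and their ratio tends to 1.
This proves the first two claims.

If $\Delta(P)=1$, then integer packings cover arbitrarily large squares completely, and compactness gives a tiling.
The converse is immediate.
\end{proof}

In particular, $\Delta(P)$ can be approximated to any precision.
It is the exact comparison with $\delta$ that will be undecidable.

\begin{lemma}
\label{lem:periodic}
If $P$ has a periodic densest packing, then it has a periodic integer densest packing.
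\end{lemma}

\begin{proof}
Describe the packing by two periods and one copy from each orbit.
Collect the $x$-coordinates of these finitely many vectors in $\xi$ and their $y$-coordinates in $\eta$.
Up to periods, only finitely many pairs of cells can be made to overlap by a small change of $(\xi,\eta)$.
Each such pair is kept apart by a linear inequality with integer coefficients in $\xi$ alone or in $\eta$ alone.
The inequalities that are tight define a product $U\times U'$ of rational affine subspaces, and all points of $U\times U'$ near $(\xi,\eta)$ describe packings.

The area spanned by the two periods is affine in $\xi$ and affine in $\eta$.
It has a local minimum on $U\times U'$, so it is constant there.
A nearby rational point of $U\times U'$ therefore describes a densest packing with two independent integer periods.
Rounding it down preserves these periods.
\end{proof}

\section{A Polyomino for a Set of Wang Tiles}
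\label{sec:construction}

Fix a set $W$ of Wang tiles and a rational $\delta\in(0,1)$.
All packings in Sections~\ref{sec:construction}--\ref{sec:bound} are integer.

Replace each tile by 16 tiles, recording in the colors a \emph{position} $c\in(\Z/4\Z)^2$ that must increase by $(1,0)$ going right and by $(0,1)$ going up.
This affects neither the existence of tilings nor that of periodic tilings.
The \emph{sign} of a tile with position $(c_1,c_2)$ is $(-1)^{c_1}$.

\subsection{Link vectors}

Define a directed graph $\Gamma$ with two vertices $A_\tau,B_\tau$ for each tile $\tau$ and edges of three \emph{kinds}:
\begin{enumerate}
\item $A_\tau\to B_\sigma$ whenever $\sigma$ may be placed directly above $\tau$,
\item $A_\tau\to B_\sigma$ whenever $\sigma$ may be placed directly to the right of $\tau$,
\item $B_\tau\to A_\tau$.
\end{enumerate}
In each case the \emph{sign} $s$ of the edge is the sign of $\tau$.
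Because of the positions, no two edges join the same pair of vertices.

Let $H\ge\max\{200/\delta,\,2/(1-\delta)\}$ be an even multiple of the denominator of $\delta$.
Give the $N$ vertices $z$ of $\Gamma$ the distinct \emph{weights} $v(z)=10H,10^2H,\dots,10^NH$, and set
\begin{gather*}
V=10^NH,\qquad \lambda=10V,\qquad d=100V,\qquad \ell=10^4Hd,\\
S=H/2+10,\qquad L=2\ell-2\lambda,\qquad a=(H+1)(2\ell+d).
\end{gather*}
The number $a$ will be the area of the plane used per copy.
The weights satisfy no non-trivial integer relation with coefficients of absolute value at most~9.

The \emph{shift} of an edge $z\to z'$ is $f=v(z')-v(z)$.
It is a multiple of $10H$ with $|f|<V$, and it determines the edge.
The \emph{link vector} of an edge with sign $s$ and shift $f$ is
\[
\begin{array}{ll}
(-\ell+2d-sd+f,\ H) & \text{for kind 1},\\
(\ell+3d+f,\ H) & \text{for kind 2},\\
(sd+f,\ H+2) & \text{for kind 3}.
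\end{array}
\]
Different edges have different link vectors.

\subsection{The shape}

Start with the \emph{box} of cells $(x,y)$ with $-\ell+\lambda\le x<\ell-\lambda$ and $0\le y<H$.
It has width $L$.
Attach the following \emph{protrusions}:
\begin{itemize}
\item The \emph{left key}, of height 10, on top of the first $4H$ columns.
\item The \emph{right key}, of height 20, on top of the last $2H$ columns.
\item Two \emph{spikes}, with $\max\{0,S-|x-x_0|\}$ cells on top of column $x$, for $x_0=d$ and $x_0=3d$.
\item The \emph{keel}, with $\max\{0,S-\operatorname{dist}(x,I)\}$ cells beneath column $x$, where $I=[-3d-2V,-3d+2V]$.
\end{itemize}
Let $K$ be the union of the protrusions.
For each link vector $e$, make \emph{dents} in the box by deleting its cells in $K-e$ and in $K+e$.

Keys and spikes dent the bottom of the box, and the keel dents the top.
Substituting the link vectors gives Table~\ref{tab:dents}; in all cases not listed, the translated protrusion misses the columns of the box entirely.

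\begin{table}[ht]
\centering
\caption{The horizontal locations of protrusions and dents. Each lies within distance $4V$ of the value shown.}
\label{tab:dents}
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{l|c|ccc}
protrusion & location & dents of kind 1 & kind 2 & kind 3\\ \hline
left key  & $-\ell+\lambda$ & $-3d+\lambda,\ -d+\lambda$ & none & $-\ell+\lambda+d$\\
right key & $\ell-\lambda$  & none & $-3d-\lambda$ & $\ell-\lambda-d$\\
spikes    & $d,\ 3d$        & $\ell-2d$ & none & $0,\ 2d,\ 4d$\\
keel      & $-3d$           & none & none & $-4d,\ -2d$
\end{tabular}
\end{table}

The values in the table are distinct multiples of $\lambda=10V$, so features at different values do not touch.
Bottom dents at the same value are translations of each other by multiples of $10H$ and have width at most $4H$, so distinct ones do not touch either.
A left key makes dents of width $4H$ and depth at most 10, a right key makes dents of width $2H$, and a spike makes dents of width less than $2H$.
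Every column of the shape is therefore an interval, and
\begin{equation}
\label{eq:profile}
t(x)-b(x)\ge 90,\qquad |b(x+1)-b(x)|\le20,\qquad |t(x+1)-t(x)|\le20 .
\end{equation}

It remains to adjust the area.
Call the columns with $5d\le|x|<\ell-5d$ \emph{plain}.
They have no protrusions or dents.
In each plain column, mark the cells with $y\ge\max\{100,H-u\}$, where $u$ is the distance to the nearest column that is not plain.
Delete marked cells one at a time, always choosing a highest one; this preserves~\eqref{eq:profile}.
The area starts at no less than
\[
2H(\ell-10d)\ \ge\ (2H-1)\ell\ \ge\ (1-2/H)(2H+3)\ell\ \ge\ \delta a
\]
and would end at no more than $200\ell+40Hd+4H^2\le201\ell\le\delta a$.
Stop when it equals the integer $\delta a$.
The result is the polyomino $P$.

\subsection{Which copies fit together}

\begin{lemma}
\label{lem:complete}
Every tiling by $W$ gives a packing of $P$ with density $\delta$.
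If the tiling is periodic, then so is the packing.
\end{lemma}

\begin{proof}
\textbf{The copies.}
For the tile $\tau$ at $(i,j)$, with sign $s$, let
\[
o=i(\ell+3d,\,2H+2)+j(-\ell+2d,\,2H+2),
\]
and place a \emph{lower} copy at $o+(v(B_\tau)-sd/2,\,0)$ and an \emph{upper} copy at $o+(v(A_\tau)+sd/2,\,H+2)$.
The two differ by a link vector of kind~3.
The vectors from the upper copy to the lower copies of $(i,j+1)$ and $(i+1,j)$ are link vectors of kinds~1 and~2.
The lattice of points $o$ has determinant $2a$, so the density is $|P|/a=\delta$.
Periodicity is clearly inherited.

\textbf{Copies differing by a link vector $e$.}
Their boxes are disjoint, and the dents make room for the protrusions of each in the box of the other.
Since $e$ has height at least $H$, the protrusions could meet each other only where the keel of the higher copy meets a key or spike of the lower one.
Table~\ref{tab:dents} shows that these lie in different columns.

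\textbf{All other pairs.}
Copies from different tiles with the same value of $i+j$ are at horizontal distance at least $2\ell-V>L$.
If the values of $i+j$ differ by~1, then either the copies have no common column, or they differ by a link vector, or they are at vertical distance at least $2H+2$ and horizontal distance at least $\ell-4d$.
In the last case only a spike and a keel reach far enough vertically to meet, and these lie within $4d$ of the middle columns of their copies.
If the values of $i+j$ differ by more than~1, then the vertical distance is at least $3H+2$, which exceeds the height $H+2S$ of $P$.
\end{proof}

Now consider an arbitrary packing.
There is a \emph{link} from $X$ to $Y$ if $Y-X$ is a link vector.
More generally, there is a \emph{loose link} from $X$ to $Y$ if $Y-X=(e_x,y)$ for a link vector $(e_x,e_y)$ and $e_y\le y<H+10$.
Links and loose links inherit a kind, a sign and an edge of $\Gamma$ from their link vector.

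Consecutive columns of $P$ share a row.
So if one of two disjoint copies is above the other in one common column, then it is above in all common columns.

\begin{lemma}
\label{lem:contact}
Let $X$ and $Y$ be copies in a packing that have a common column, with $Y$ above $X$.
Then either $Y$ is at least $H+10$ higher than $X$, or there is a loose link from $X$ to $Y$.
\end{lemma}

\begin{proof}
Let $Y-X=(x,y)$ with $y<H+10$.

Suppose $x\ge0$.
The right key of $X$ reaches height $H+20$, so $Y$ has $b>10$ in each of its columns over this key.
The first column of $Y$ has $b=0$ and is not one of them, so all $2H$ columns of the key lie under a single dent of $Y$.
Only dents made by the right key are both deep and wide enough, and they have width exactly $2H$.
So $x=e_x$ for the link vector $e$ that made the dent, and the depth of the dent gives $y\ge e_y$.

If $x<0$, then in the same way the left key of $X$ lies under $4H$ consecutive columns of $Y$ with $b>0$.
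These form a dent made by the left key, and the same conclusion follows.
\end{proof}

Thus the boxes of the copies in a packing are disjoint.
It follows that a copy has at most one outgoing loose link of each kind, and that one of kind~3 excludes those of kinds~1 and~2.
The same holds for incoming loose links.

\begin{lemma}
\label{lem:keel}
No copy has an incoming loose link of kind~1 and an outgoing loose link of kind~2, or vice versa.
\end{lemma}

\begin{proof}
Suppose the loose links lead from $X$ to $Y$ to $Z$, and the one of kind~1 has sign $s$.
Then $Z-X=(5d-sd+f,\,y)$ with $|f|<2V$ and $2H\le y\le2H+18$.
Put $X$ at the origin.
Column $2d-sd$ contains the tip of a spike of $X$, which reaches height $H+S$.
In the same column the keel of $Z$ has full depth and reaches down to $y-S<H+S$.
So $X$ and $Z$ overlap.
\end{proof}

\section{Hexagons}
\label{sec:hexagons}

This section identifies a local condition under which a packing encodes a tiling by $W$.

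A copy has \emph{type A} if it has outgoing links of kinds~1 and~2 and an incoming link of kind~3.
It has \emph{type B} if it has incoming links of kinds~1 and~2 and an outgoing link of kind~3.
Copies of either type are \emph{regular}.
A regular copy has no further links, so linked regular copies have different types.

\begin{definition}
A \emph{hexagon} consists of six regular copies joined by links of the following kinds:
\[
X_0\xrightarrow{1}X_1\xrightarrow{3}X_2\xrightarrow{2}X_3,
\qquad
X_0\xrightarrow{2}Y_1\xrightarrow{3}Y_2\xrightarrow{1}X_3 .
\]
Its \emph{left} copies are $X_1,X_2$ and its \emph{right} copies are $Y_1,Y_2$.
It is \emph{proper} if its two links of kind~3 have opposite signs.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=1.3cm]
\foreach \x/\y/\n/\t in {0/0/a/X_0, -3.2/0.5/b/X_1, 3.2/0.5/c/Y_1, -2.5/1.1/d/X_2, 2.5/1.1/e/Y_2, 0/1.6/f/X_3}{
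  \draw[fill=black!10] (\x-2.4,\y) rectangle (\x+2.4,\y+0.5);
  \node[inner sep=1pt] (\n) at (\x,\y+0.25) {$\t$};
}
\draw[->] (a) -- node[below,pos=0.35] {\scriptsize 1} (b);
\draw[->] (a) -- node[below,pos=0.35] {\scriptsize 2} (c);
\draw[->] (b) -- node[above left] {\scriptsize 3} (d);
\draw[->] (c) -- node[above right] {\scriptsize 3} (e);
\draw[->] (d) -- node[above,pos=0.65] {\scriptsize 2} (f);
\draw[->] (e) -- node[above,pos=0.65] {\scriptsize 1} (f);
\end{tikzpicture}
\caption{The boxes and links of a proper hexagon, not to scale. Boxes joined by links of kinds~1 and~2 touch, and boxes joined by a link of kind~3 are 2 apart.}
\label{fig:hexagon}
\end{figure}

A regular copy can play three of the six roles in Figure~\ref{fig:hexagon}, each in at most one hexagon.
If all copies within three links of $X$ are regular, then $X$ does lie in three hexagons.
Indeed, follow the two sides of a would-be hexagon from $X$ for three links each.
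The copies reached have the same height and horizontal distance less than $5d$, so they coincide.

The \emph{width} of a hexagon is the sum of the horizontal distances from $X_1$ to $Y_1$ and from $X_2$ to $Y_2$.
Write $g_1,g_3,g_2$ for the edges of $\Gamma$ of the links on its left side, and $g_2',g_3',g_1'$ for those on its right side, indexed by kind.
Let $s_i,s_i'$ be their signs and $f_i,f_i'$ their shifts.
The two sides have the same total vector.
Since $6V<d$, this equality splits into
\begin{equation}
\label{eq:closure}
s_3-s_1=s_3'-s_1',\qquad f_1+f_2+f_3=f_1'+f_2'+f_3' .
\end{equation}
The two distances that make up the width are
\begin{equation}
\label{eq:width}
2\ell+d+s_1d+f_2'-f_1\qquad\text{and}\qquad 2\ell+d+s_1'd+f_2-f_1' .
\end{equation}

\begin{lemma}
\label{lem:improper}
An improper hexagon has width at least $4\ell+4d-4V$.
\end{lemma}

\begin{proof}
By~\eqref{eq:closure}, $s_1=s_1'$.
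If both are $+1$, the claim follows from~\eqref{eq:width}.
Suppose both are $-1$.
Consider the pair $X_2,Y_1$ if $s_3=+1$, and the pair $X_1,Y_2$ if $s_3=-1$.
Its vertical distance is $H+2$ and its horizontal distance is within $3V$ of $2\ell-d$.
This is less than $L$ but too large for a loose link, contradicting Lemma~\ref{lem:contact}.
\end{proof}

A link from $X$ to $Y$ with edge $z\to z'$ can be read in two ways.
The \emph{forward} reading labels $X$ with $z$ and $Y$ with $z'$.
The \emph{backward} reading labels $X$ with $z'$ and $Y$ with $z$.
A hexagon is \emph{forward} if reading all six of its links forward gives each of its copies a single label, and \emph{backward} if reading them all backward does.

\begin{lemma}
\label{lem:proper}
A proper hexagon is forward or backward, and not both.
\end{lemma}

\begin{proof}
\textbf{The edges form closed walks.}
The second equation of~\eqref{eq:closure} is a relation among the weights with coefficients of absolute value at most~6, so all its coefficients vanish.
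Hence, after reversing $g_1',g_2',g_3'$, the six edges enter each vertex of $\Gamma$ as often as they leave it.
They therefore split into closed walks.
Consider the walk that contains $g_3$.

\textbf{This walk has length six.}
Let $\Gamma_0$ have vertices $A_c,B_c$ for $c\in\Z^2$ and edges $A_c\to B_{c+(0,1)}$, $A_c\to B_{c+(1,0)}$, $B_c\to A_c$ of kinds 1, 2, 3.
This is the hexagonal grid.
Lift the walk to $\Gamma_0$ so that $c$ agrees modulo~4 with the position of the current tile.
Each coordinate of $c$ changes in total by a multiple of~4, and by at most~3, so the lift is closed.

The edges $g_3$ and $g_3'$ have different signs, and thus their tiles have different positions.
So the lift traverses the edge corresponding to $g_3$ exactly once, and must contain a cycle.
The only cycles of length at most six in $\Gamma_0$ are its faces.
Thus the walk uses all six edges and goes once around a face.

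\textbf{The two orders.}
A face consists of two directed paths with common ends, of kinds $1,3,2$ and $2,3,1$.
The walk follows one of them in the direction of its edges, and this one consists of the unprimed edges.
So either $g_1g_3g_2$ and $g_2'g_3'g_1'$ are paths in $\Gamma$ with common ends, or $g_2g_3g_1$ and $g_1'g_3'g_2'$ are.
The first case says that the hexagon is forward, and the second that it is backward.
If both held, then $g_1$ and $g_3$ would join the same two vertices.
\end{proof}

For a copy $X$ with label $z$ in a proper hexagon, let $\varphi(X)=v(z)$ if the hexagon is forward and $\varphi(X)=-v(z)$ if it is backward.
In both cases a link of the hexagon from $X$ to $Y$ has shift $\varphi(Y)-\varphi(X)$.
Also $s_1+s_1'=0$ by~\eqref{eq:closure}.
So by~\eqref{eq:width}, a proper hexagon has width
\begin{equation}
\label{eq:properwidth}
4\ell+2d+\varphi(Y_1)+\varphi(Y_2)-\varphi(X_1)-\varphi(X_2).
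\end{equation}

\begin{definition}
A copy is \emph{perfect} if it lies in three hexagons and all three are proper.
\end{definition}

\begin{lemma}
\label{lem:consistent}
The hexagons at a perfect copy are all forward or all backward.
They give the copy the same label and the same value of $\varphi$.
\end{lemma}

\begin{proof}
Each of the three hexagons contains a different pair of the three links at the copy.
Two of the hexagons have the same reading.
Under this reading, all three links give the copy the same label.
If the third hexagon had the opposite reading, then the edges of its two links at the copy would share their other ends too.
These edges have different kinds, but no two edges of $\Gamma$ join the same pair of vertices.
\end{proof}

\begin{lemma}
\label{lem:decode}
If all copies within $4k+1$ links of some copy are perfect, then $W$ tiles a $k\times k$ square.
If all copies of a non-empty periodic packing are perfect, then $W$ has a periodic tiling.
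\end{lemma}

\begin{proof}
Following at most one link, we may start from a copy $X$ of type~B.
From a copy of type~B, let $\mathsf{E}$ follow the outgoing links of kinds~3 and then~2, and let $\mathsf{N}$ follow those of kinds~3 and then~1.
These maps commute because the hexagons close.
So the copies $X_{ij}=\mathsf{E}^i\mathsf{N}^j(X)$, $0\le i,j<k$, form a square array of perfect copies of type~B.

Linked perfect copies share a hexagon.
By Lemma~\ref{lem:consistent}, one reading therefore applies to all links used, and each copy has a single label.
If the reading is forward, then $X_{ij}$ has a label $B_\tau$, and by the definition of $\Gamma$, placing each such $\tau$ at $(i,j)$ tiles a square.
If it is backward, then $X_{ij}$ has a label $A_\tau$, and placing $\tau$ at $(-i,-j)$ does.

In a periodic packing of perfect copies, $\mathsf{E}$ and $\mathsf{N}$ are bijections on the copies of type~B, so the array extends to all $(i,j)\in\Z^2$.
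They permute the finitely many orbits of these copies under the periods, and labels are constant on orbits.
So the resulting tiling is periodic.
\end{proof}

\section{A Bound on the Density of Packings}
\label{sec:bound}

We now prove that copies use area at least $a$ on average, and that imperfect copies add to this cost.
A density advantage of arbitrarily small size would spoil the reduction, so the shifts must be accounted for exactly.

In each column, extend the box of a copy $X$ upward by half the distance to the next box or by~5, whichever is smaller.
Extend it downward in the same way.
Call the extensions \emph{margins} and the extended box $M(X)$.
These regions have disjoint interiors.

\begin{lemma}
\label{lem:irregular}
If $X$ is not regular, then $M(X)$ has area at least $(H+1)L+\ell/2-25d$.
\end{lemma}

\begin{proof}
The plain columns form a left and a right group of $\ell-10d$ columns each.
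Consider the copy at the other end of a loose link at $X$.
For kind~3, it spans both groups.
For outgoing kind~1 or incoming kind~2, it spans the left group and misses the right.
For outgoing kind~2 or incoming kind~1, it spans the right group and misses the left.
By Lemma~\ref{lem:contact}, the margin is~5 wherever there is no loose link.

So the upper and lower margins are constant on each group, and all four values are multiples of $1/2$.
A margin less than~1 requires a loose link of kind~1 or~2.
By Lemma~\ref{lem:keel}, each group has at most one such loose link.
Hence the two margins of a group sum to at least~1, with equality only if one comes from a link of kind~3 and the other from a link of kind~1 or~2.

A link of kind~3 spans both groups, so equality in both would make $X$ regular.
The four margins therefore sum to at least $5/2$, and $M(X)$ has area at least $HL+\frac52(\ell-10d)$.
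The claim follows since $L<2\ell$.
\end{proof}

For a regular copy $X$, let $R(X)$ be its box extended by~1 toward its link of kind~3.
There is no loose link of kind~1 or~2 on that side, so $R(X)\subseteq M(X)$.
In a hexagon, $R(X_i)$ and $R(Y_i)$ occupy the same heights for $i=1,2$.
Call the rectangle between them the \emph{gap} of $X_i$.

The \emph{territory} of a copy $X$ is $M(X)$ if $X$ is not regular.
Otherwise it is $R(X)$, together with the gap of $X$ if $X$ is a left copy of a hexagon.

\begin{lemma}
\label{lem:territory}
Territories have disjoint interiors.
\end{lemma}

\begin{proof}
Only the gaps need checking.
Take a hexagon with $X_0$ at the origin.
Its two gaps lie in $(-5d,5d)\times[H,3H+2]$ and avoid the rectangles $R$ of its own six copies.

In each of the columns $\pm5d$, the boxes of the hexagon cover all heights from $0$ to $4H+2$, except for an interval of length~2.
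Suppose $M(Y)$ meets one of the gaps for a copy $Y$ outside the hexagon.
Then the box of $Y$ spans one of these two columns and lies between heights $-5$ and $4H+7$.
So it overlaps a box of the hexagon, which is impossible.

Finally, suppose the gaps of two copies $X$ and $Y$ overlap, and that of $Y$ begins no farther left than that of $X$.
Then $R(Y)$ overlaps $R(X)$ or the gap of $X$, and both have been excluded.
\end{proof}

\begin{theorem}
\label{thm:bound}
If a packing of $P$ has $n$ copies in $Q_r$, of which $m$ are not perfect, then
\[
an+m\le r^2+O(r),
\]
where the implied constant depends only on $P$.
\end{theorem}

\begin{proof}
Territories and links have bounded size, so those that cross the boundary of $Q_r$ contribute only $O(r)$ to any count below.
We omit these terms until the end.
Let $p$ be the number of copies in $Q_r$ that are not regular, and $q$ the number of improper hexagons there.

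A copy has at most four links, so at most 53 copies lie within three links of it.
Thus at most $53p$ copies fail to lie in three hexagons, and
\[
m\le53p+6q .
\]
The \emph{excess} of a copy is the area of its territory minus $a$.
We add up the excesses in three groups.

\textbf{Copies that are not left copies.}
There are at most $53p$ of these.
Each has excess at least $(H+1)L-a\ge-2d(H+1)$.
By Lemma~\ref{lem:irregular}, the $p$ that are not regular exceed this bound by at least $\ell/2-25d$.

\textbf{Left copies of improper hexagons.}
The two left territories of a hexagon have total area $H+1$ times its width.
By Lemma~\ref{lem:improper}, an improper hexagon contributes at least $(H+1)(2d-4V)$.

\textbf{Left copies of proper hexagons.}
By~\eqref{eq:properwidth}, a proper hexagon contributes exactly
\[
(H+1)\bigl(\varphi(Y_1)+\varphi(Y_2)-\varphi(X_1)-\varphi(X_2)\bigr).
\]
A perfect copy occurs once as a left copy and once as a right copy, and its two terms cancel by Lemma~\ref{lem:consistent}.
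Any other copy occurs in at most two terms, and $|\varphi|\le V$.
So this group contributes at least $-2V(H+1)(53p+6q)$.

\textbf{All copies.}
The total excess is at least
\[
p\bigl(\ell/2-25d-106(H+1)(d+V)\bigr)+q(H+1)(2d-16V).
\]
Since $\ell=10^4Hd$ and $d=100V$, this is at least $53p+6q\ge m$.
By Lemma~\ref{lem:territory}, the total excess is at most $r^2-an+O(r)$.
\end{proof}

\section{Undecidability and Aperiodicity}
\label{sec:results}

The preceding sections, followed by a shear, give the reduction.

\begin{theorem}
\label{thm:reduction}
Given a set $W$ of Wang tiles and a rational $\delta\in(0,1)$, one can compute a staircase polyomino $P'$ such that:
\begin{enumerate}
\item If $W$ has a tiling, then $\Delta(P')=\delta$. Otherwise $\Delta(P')<\delta$.
\item $P'$ has a periodic packing of density $\delta$ if and only if $W$ has a periodic tiling.
\end{enumerate}
\end{theorem}

\begin{proof}
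We first prove both claims for the polyomino $P$ of Section~\ref{sec:construction}.

\textbf{Density.}
Since $|P|=\delta a$, Theorem~\ref{thm:bound} and Lemma~\ref{lem:integer} give $\Delta(P)\le\delta$.
If $W$ has a tiling, then equality holds by Lemma~\ref{lem:complete}.

Otherwise $W$ fails to tile a $k\times k$ square for some $k$.
By Lemma~\ref{lem:decode}, every copy of every integer packing is within $4k+1$ links of a copy that is not perfect.
So $m\ge\varepsilon n-O(r)$ with $\varepsilon=5^{-4k-1}$, and Theorem~\ref{thm:bound} gives $\Delta(P)\le\delta a/(a+\varepsilon)<\delta$.

\textbf{Periodicity.}
A periodic tiling gives a periodic packing of density $\delta$ by Lemma~\ref{lem:complete}.
Conversely, a periodic packing of density $\delta$ is densest, and by Lemma~\ref{lem:periodic} may be assumed integer.
It has $an=r^2+O(r)$, so $m=O(r)$ by Theorem~\ref{thm:bound}.
A single imperfect copy would have $\Omega(r^2)$ periodic images in $Q_r$.
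So all copies are perfect, and $W$ has a periodic tiling by Lemma~\ref{lem:decode}.

\textbf{Making a staircase.}
Let $P'$ consist of the cells $(x,y+20x)$ for the cells $(x,y)$ of $P$.
By~\eqref{eq:profile}, its profiles $b'$ and $t'$ are non-decreasing and satisfy $b'(x+1)\le b'(x)+40<t'(x)$.
So $P'$ is a staircase polyomino.
The shear is an automorphism of $\Z^2$, and so gives a density-preserving bijection between the periodic integer packings of $P$ and those of $P'$.
By Lemmas~\ref{lem:integer} and~\ref{lem:periodic}, both claims carry over to $P'$.
\end{proof}

Apply the theorem to a set of Wang tiles that has a tiling but no periodic tiling.
Shearing the packing of Lemma~\ref{lem:complete} shows that the density $\delta$ is attained.

\begin{corollary}
\label{cor:aperiodic}
For every rational $\delta\in(0,1)$, there is a staircase polyomino whose densest packings have density $\delta$ and whose periodic packings all have density less than $\delta$.
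\end{corollary}

Now add such a set of Wang tiles, with new colors, to an arbitrary set $W$.
The union always has a tiling, and has a periodic tiling exactly when $W$ does.
So Lemma~\ref{lem:wang} gives:

\begin{corollary}
\label{cor:periodic}
It is undecidable whether a staircase polyomino has a periodic densest packing.
\end{corollary}

Finally, we obtain the complexity of the packing problem at every rational density.

\begin{theorem}
\label{thm:dichotomy}
Fix a rational $\delta\in(0,1]$, and consider the problem of deciding whether a polyomino $P$ of perimeter $n$ has $\Delta(P)\ge\delta$.
If $\delta=1$, the problem is solvable in $O(n)$ time.
If $\delta<1$, it is co-r.e.-complete, and so undecidable, even for staircase polyominoes.
\end{theorem}

\begin{proof}
For $\delta=1$, Lemma~\ref{lem:integer} shows that the problem is whether translations of $P$ tile the plane, which Winslow's algorithm decides in $O(n)$ time (Theorem~2 of~\cite{Winslow}).
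For $\delta<1$, the problem is co-r.e.\ by Lemma~\ref{lem:integer}, and co-r.e.-hard by Lemma~\ref{lem:wang} and Theorem~\ref{thm:reduction}.
\end{proof}

\end{document}
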